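\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\hF}{h_{\rm Fal}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sign}

\begin{document}
\title{The modular height of C.M. abelian varieties:\\
a proof by deformation and one beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

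\begin{abstract}
K\"ohler and Roessler deduced from their arithmetic Lefschetz formula an
expression for the Faltings height of an abelian variety with complex
multiplication by an abelian extension of $\Q$. It agrees with the formula
of Colmez up to logarithms of the primes dividing the conductor. We give a
short proof of their theorem, with rational coefficients in front of these
logarithms. We show that a certain arithmetic degree is constant in a
complete family of abelian varieties, and we evaluate it on the Fermat
curve. The proof uses no analytic torsion, arithmetic Riemann--Roch
theorem, absolute Hodge cycles or $p$-adic periods.
\end{abstract}

\tableofcontents
\parindent=0pt
\parskip=5pt

\section{Introduction}

Consider a $d$-dimensional abelian variety $A$ over $\Qb\subset\C$. Choose
a number field $K$ over which $A$ has a model with semi-stable reduction.
Let $\omega$ be the $\cO_K$-module of invariant differentials of the
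N\'eron model, and take $0\neq\alpha\in\det\omega$. The number
$$
\hF(A)=\frac1{[K:\Q]}\Bigl(\log\#(\det\omega/\cO_K\alpha)
-\frac12\sum_{\sigma:K\to\C}\log\Bigl|\frac1{(2\pi)^d}
\int_{A_\sigma(\C)}\alpha\wedge\bar\alpha\Bigr|\Bigr)
$$
depends only on $A$. It is the modular, or Faltings, height.

Suppose that $A$ has complex multiplication by the ring of integers
$\cO_E$ of a C.M. field $E\subset\C$ of degree $2d$, abelian over $\Q$.
Its type $\Phi\subset\Hom(E,\C)=\Gal(E|\Q)$ is the set of characters
through which $\cO_E$ acts on the tangent space. We regard $\Phi$ as a
$\{0,1\}$-valued function and put $\Phi^\vee(\tau)=\Phi(\tau^{-1})$. Scalar
products and convolutions on a finite group are taken for the Haar measure
of total mass $1$. A character $\chi$ of $\Gal(E|\Q)$ is odd if it sends
complex conjugation to $-1$. We identify $\chi$ with the associated
\emph{primitive} Dirichlet character, of conductor $f_\chi$, so that
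$L(\chi,s)$ always denotes a primitive $L$-function. Our purpose is to
prove the following statement.

\begin{theor}\label{main}
Let $f$ be the conductor of $E$. There are rational numbers $a_p$, indexed
by the primes $p\mid f$, such that
$$
\frac1d\,\hF(A)=-2\sum_{\chi\ {\rm odd}}\langle\Phi*\Phi^\vee,\chi\rangle
\frac{L'(\chi,0)}{L(\chi,0)}+\sum_{p\mid f}a_p\log p .
$$
\end{theor}

With $a_p\in\Q(\mu_f)$, this is the main theorem of K\"ohler and Roessler
\cite[Th.~1.3]{KR}. It also follows from the earlier work of Colmez
\cite{Co}. He showed that the last sum is
$-\sum_{\chi\ {\rm odd}}\langle\Phi*\Phi^\vee,\chi\rangle\log f_\chi$ up to
a rational multiple of $\log2$, which Obus \cite{Ob} proved to be zero.
Like \cite{KR}, we do not determine the $a_p$.

Two methods of proof are known to us. Colmez decomposes the height into
terms which depend linearly on the C.M. type \cite[Th.~II.2.10]{Co}, and
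computes them for Jacobians of Fermat curves. The linearity relies on the
monomial relations of Shimura and Deligne \cite{Sh3,De} and on the
valuations of $p$-adic periods. (Guo and Zhao \cite{GZ} have recently
described the resulting linear form through Breuil--Kisin--Fargues
modules.) K\"ohler and Roessler need no particular abelian variety. They
combine the fixed point formula of Arakelov geometry with an equivariant
form of Zarhin's trick and a computation of equivariant analytic torsion.
Maillot and R\"ossler \cite{MR2} obtain more general results by applying
the equivariant arithmetic Riemann--Roch theorem to the de Rham complex.

We follow the outline of Colmez, but prove the linearity directly, modulo
the $\log p$ with $p\mid f$. It comes down to comparing two products
$A_1\times A_2$ and $A_3\times A_4$ of C.M. abelian varieties whose types
have the same sum. An explicit hermitian form in two variables puts both
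products, up to a harmless isogeny, in one connected family. This family
cannot degenerate. The two numbers to be compared are the heights of two
points of its base with respect to one hermitian line bundle. That bundle
is flat with finite monodromy over $\C$, and Frobenius forces it to have
degree zero on every curve in characteristic $p$. So the height is
constant. After this, the theorem follows from a beta integral and Lerch's
formula. The outside results that we use are general facts on abelian
schemes, arithmetic surfaces and Dirichlet $L$-functions, and they are
stated where they are needed. Nothing is quoted from \cite{Co} or
\cite{KR} in the proof.

Most of the ingredients have a history. Gross \cite{Gr} introduced the idea
of transporting the determinant of an eigenspace along a unitary family,
in order to compare an elliptic curve with a factor of a Fermat Jacobian.
That idea is developed in \cite{De}. Anderson \cite{An} obtained the period
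formula for all abelian fields up to algebraic factors, and the
computations of our sections 4 and 5 are versions of those in
\cite{An,Co}. The splitting of the height in section 2 is a variant of
those of Colmez and of Yuan--Zhang \cite[\S2]{YZ}. Quadratic relations
between C.M. periods are studied by Gao and Ullmo \cite{GU}. The
properness argument goes back to Morita \cite{Mor}, and the use of
Frobenius to annihilate Chern classes of de Rham bundles can be found in
\cite{MR1,Moo}. Our contribution is to combine the last two arguments so as
to control the algebraic factor in Gross's method at every prime not
dividing $f$ (Propositions \ref{const} and \ref{four}).

Section 2 defines the arithmetic degree that we study and relates it to the
height. Section 3 proves that it is linear in the type. Section 4 computes
it for the Fermat curve, and section 5 deduces Theorem \ref{main}.

\section{An arithmetic degree for eigenspaces of de Rham cohomology}

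Fix $n\geq3$. Put $\zeta=e^{2\pi i/n}$, $k=\Q(\zeta)$, $\cO=\Z[\zeta]$ and
$G=(\Z/n)^\times$. For $t\in G$, let $\sigma_t$ be the automorphism
$\zeta\mapsto\zeta^t$ of $k$. Let $\cS=\sum_{p\mid n}\Q\log p$. The quotient
$\R/\cS$ is a $\Q$-vector space, and $\equiv$ denotes congruence modulo
$\cS$. Let $V$ be the space of odd functions $G\to\Q$. A \emph{sign
function} is an element of $V$ with values $\pm1$.

For a number field $K\supset k$ we write $R=\cO_K[1/n]$. If $N$ is an
invertible $R$-module with a norm on $N\otimes_\sigma\C$ for each
$\sigma:K\to\C$, we put
$$
\widehat{\deg}\,N=\frac1{[K:\Q]}\Bigl(\sum_{\fp\nmid n}\ord_\fp(s)
\log\#(\cO_K/\fp)-\sum_\sigma\log\|s\|_\sigma\Bigr)\in\R/\cS ,
$$
where $0\ne s\in N\otimes K$. This is independent of $s$ by the product
formula, and it is unchanged by finite extensions of $K$.

We recall the following facts (see \cite[2.5]{BBM} and \cite[\S1]{De}).
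For an abelian scheme, the relative de Rham cohomology $H=H^1_{\rm dR}$ is
a vector bundle which commutes with base change, the invariant
differentials form a subbundle $\omega\subset H$, and
$H^i_{\rm dR}=\bigwedge^iH$. For a smooth projective $R$-scheme with
geometrically connected fibres of dimension $d$, there is a trace
isomorphism $H^{2d}_{\rm dR}\simeq R$. At each complex embedding it
becomes $\pm(2\pi i)^{-d}\int$.

By a \emph{pair} $(A,\rho)$ we mean the following data:
\begin{itemize}
\item an abelian variety $A$ over $\Qb$ with potentially good reduction
outside $n$;
\item an action on $A$ of a commutative ring $B$, free of finite rank over
$\Z$, such that $B[1/n]$ is \'etale over $\Z[1/n]$;
\item a ring homomorphism $\rho:B\to\cO$.
\end{itemize}
When $B=\cO$ and $\rho$ is the identity, we drop $\rho$ from the notation.
For $K$ large, $A$ and the action of $B$ come from an abelian scheme over
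$R$. Let $H_\rho\subset H$ and $\omega_\rho\subset\omega$ be the
submodules on which $B$ acts through $\rho$. They are direct summands,
since $B\otimes R$ is \'etale over $R$. Consider the invertible $R$-module
$$
N=\det H_\rho\otimes(\det H_{\bar\rho})^{-1}.
$$
Every $\sigma:K\to\C$ commutes with complex conjugation on $k$. Hence
conjugation of coefficients in $H\otimes_\sigma\C=H^1(A_\sigma(\C),\C)$
exchanges $H_\rho\otimes_\sigma\C$ and $H_{\bar\rho}\otimes_\sigma\C$. We
norm $N\otimes_\sigma\C$ by requiring that
\begin{equation}\label{norm}
\|v\otimes\bar v^{-1}\|_\sigma=1\qquad\text{for all }\
0\neq v\in\det H_\rho\otimes_\sigma\C .
\end{equation}
The \emph{degree} and the \emph{signature} of the pair are
$$
\delta(A,\rho)=\widehat{\deg}\,N\in\R/\cS,\qquad
\eps_{A,\rho}(t)=\rk\omega_{\sigma_t\rho}-\rk\omega_{\sigma_{-t}\rho}
\quad(t\in G).
$$
Both are additive for products, and both change sign when $\rho$ is
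replaced by $\bar\rho$. If a homomorphism $A\to A'$ induces isomorphisms of
$R$-modules $H_{\rho'}(A')\to H_\rho(A)$ and
$H_{\bar\rho'}(A')\to H_{\bar\rho}(A)$, then
$\delta(A,\rho)=\delta(A',\rho')$, because pull-back commutes with
conjugation. In particular, $\delta$ is invariant under $B$-linear
isogenies of degree dividing a power of $n$.

By the Hodge decomposition,
$\rk\omega_{\sigma_t\rho}+\rk\omega_{\sigma_{-t}\rho}=\rk H_{\sigma_t\rho}$.
This number is independent of $t$, because $B$ acts on $H^1(A(\C),\Q)$. We
call it the \emph{rank} of the pair. The signature of a pair of rank one
is thus a sign function.

From the theory of complex multiplication we need only this: every type is
realised by a complex abelian variety with an action of the maximal order,
and such a variety is defined over $\Qb$ and has potentially good reduction
everywhere \cite{Sh1,ST}. In particular, every sign function is the
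signature of a pair of rank one.

\begin{lemma}\label{height}
If $A$ has complex multiplication by $\cO_E$ of type $\Phi$, with
$E\subset k$, then
$$2\hF(A)\equiv\sum_{\tau\in\Phi}\delta(A,\tau).$$
\end{lemma}
\begin{proof}
As $E$ is unramified outside $n$, each $(A,\tau)$ is a pair, of rank one.
We have $H=\bigoplus_\tau H_\tau$ and
$\omega=\bigoplus_{\tau\in\Phi}H_\tau$. Enlarge $K$ so that each $H_\tau$
has a generator $s_\tau$. Put $\alpha=\bigwedge_{\tau\in\Phi}s_\tau$ and
$\alpha'=\bigwedge_{\tau\in\Phi}s_{\bar\tau}$. Then $\alpha$ generates
$\det\omega$ over $R$, and the trace of $\alpha\wedge\alpha'$ is a unit
$u\in R^\times$.

At an embedding $\sigma$, write $\overline{s_\tau}=c_\tau s_{\bar\tau}$.
By (\ref{norm}), $\|s_\tau\otimes s_{\bar\tau}^{-1}\|_\sigma=|c_\tau|$.
Since $\bar\alpha=(\prod_{\tau\in\Phi}c_\tau)\alpha'$, we get
$$
\Bigl|\frac1{(2\pi)^d}\int_{A_\sigma(\C)}\alpha\wedge\bar\alpha\Bigr|
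=|\sigma(u)|\prod_{\tau\in\Phi}\|s_\tau\otimes s_{\bar\tau}^{-1}\|_\sigma .
$$
Take logarithms and sum over $\sigma$. Both $\sum_\sigma\log|\sigma(u)|$
and the contribution of the finite places to $\hF(A)$ lie in $\cS$.
\end{proof}

\begin{lemma}\label{rankone}
The degree of a pair of rank one depends only on its signature.
\end{lemma}
\begin{proof}
Suppose first that $B=\cO$ and $\rho={\rm id}$. Then
$A(\C)\simeq(k\otimes\R)/\mathfrak a$ for a fractional ideal $\mathfrak a$,
and the complex structure is multiplication by an element of $k\otimes\R$
determined by the signature. If $h$ is the class number of $k$, then
$\mathfrak a^{\oplus h}\simeq\cO^{\oplus h}$ by Steinitz's theorem. So
$A^h$ with its $\cO$-action depends only on the signature, and so does
$\delta(A)=\delta(A^h)/h$.

We reduce the general case to this one by Serre's tensor construction. The
ring $\cO\otimes B$ acts on $\tilde A=\cO\otimes_\Z A\simeq A^{\varphi(n)}$.
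After inverting $n$, the surjection $\cO\otimes B\to\cO$,
$x\otimes b\mapsto x\rho(b)$, is a map of \'etale algebras. It is therefore
the projection onto the direct factor defined by an idempotent $e$. Choose
$r$ with $n^re\in\cO\otimes B$, and let $A'\subset\tilde A$ be the image of
$n^re$. It is stable under $\cO$. Since $n^re$ acts on $A'$ as $n^r$,
pull-back along $n^re:\tilde A\to A'$ identifies $H(A')$ with
$$
eH(\tilde A)=e\Hom_\Z(\cO,H(A))=\Hom_B(\cO,H(A)).
$$
The $\sigma_t$-eigenspace of $\cO$ in this module consists of the maps
$x\mapsto\sigma_t(x)v$ with $v\in H_{\sigma_t\rho}(A)$. Hence the
homomorphism $A\to A'$, $y\mapsto n^re(1\otimes y)$, induces isomorphisms
$H_{\sigma_t}(A')\to H_{\sigma_t\rho}(A)$ for all $t$. They respect Hodge
types. So $A'$ has the same rank, signature and degree as $(A,\rho)$.
\end{proof}

For a sign function $\eps$, we write $\delta(\eps)$ for the common degree
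of the pairs of rank one and signature $\eps$. Note that
$\delta(-\eps)=-\delta(\eps)$.

\section{The degree in families of abelian varieties}

Fix a dimension, a degree of polarisation, and a level which is a
sufficiently large power of $n$. Polarised abelian schemes with these
invariants and with a full level structure have a fine moduli scheme,
quasi-projective over $\Z[1/n]$ \cite[Th.~7.9]{MFK}. The automorphisms of a
polarised abelian scheme are represented by a scheme finite over the base
\cite[Ch.~I, \S4]{FC}. So we may add to the data an action of $\cO$ in
which $\zeta$ preserves the polarisation, and we still have a
quasi-projective fine moduli scheme. We consider it over $\cO[1/n]$. Given
$t_0\in G$, let $M$ be the open and closed subscheme on which
$\omega_{\sigma_{t_0}}=0$, and let $\cA\to M$ be the universal abelian
scheme. We shall not need $M$ to be smooth or flat.

\begin{lemma}\label{proper}
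The scheme $M$ is proper over $\cO[1/n]$.
\end{lemma}
\begin{proof}
We check the valuative criterion. Take a point of $M$ with values in the
fraction field of a discrete valuation ring over $\cO[1/n]$. By the
semi-stable reduction theorem \cite[7.4]{BLR}, we may assume after a finite
extension that the identity component of the N\'eron model is
semi-abelian. The ring $\cO$ acts on it. The direct summand
$\omega_{\sigma_{t_0}}$ of its module of invariant differentials vanishes,
since it vanishes generically.

Let $\kappa$ be an algebraic closure of the residue field, and let $X$ be
the character group of the maximal torus of the special fibre over
$\kappa$. The cotangent space $X\otimes\kappa$ of this torus is a quotient
of $\omega\otimes\kappa$, so $\sigma_{t_0}$ does not occur in it. But $X$
is a torsion-free, hence projective, $\cO$-module. Every $\sigma_t$
therefore occurs in $X\otimes\kappa$ with multiplicity $\rk_\cO X$. Thus
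$X=0$, and the N\'eron model is an abelian scheme. The polarisation and the
level structure extend to it.
\end{proof}

In particular, $\delta(\cA_x)$ is defined for every $x\in M(\Qb)$.

\begin{prop}\label{const}
The function $x\mapsto\delta(\cA_x)$ is constant on the $\Qb$-points of
each connected component of $M_{\Qb}$.
\end{prop}
\begin{proof}
Any two points of an irreducible variety lie on an irreducible curve
\cite[\S6]{Mu}. So it suffices to prove that $\delta(\cA_x)$ is independent
of $x\in C(K)$ whenever $C$ is a smooth, projective, geometrically
connected curve over a number field $K\supset k$, with a morphism to $M$.

Take a proper flat model $\cC_0$ of $C$ over $R$, and the closure of the
graph of $C\to M$ in $\cC_0\times_{\cO[1/n]}M$. It is proper over $R$ by
Lemma \ref{proper}. Integral excellent schemes of dimension two can be
desingularised \cite{Li}. We thus get a regular proper flat model $\cC$ of
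$C$ over $R$, with a morphism $\cC\to M$. Its fibres are connected, by
Zariski's connectedness theorem. Write $H_t$ for the bundle $H_{\sigma_t}$
of the pull-back of $\cA$ to $\cC$, and put
$N=\det H_1\otimes(\det H_{-1})^{-1}$, with the norms (\ref{norm}).

\emph{The complex fibres.} On $C_\sigma(\C)$, the groups $H^1(\cA_x,\Z)$
form a local system of projective $\cO$-modules. This gives $N$ a flat
structure. Flat sections have locally constant norm, because conjugation of
coefficients is flat. If a loop acts on $H^1(\cA_x,\Z)$ with determinant
$u\in\cO^\times$, it acts on $N$ by $\sigma(u/\bar u)$. The algebraic
integer $u/\bar u$ has all its conjugates on the unit circle. So it is a
root of unity in $k$, of order dividing $2n$.

Thus $N^{\otimes2n}$ has a nowhere vanishing flat section on each
$C_\sigma(\C)$. By GAGA and flat base change, $N^{\otimes2n}|_C$ has degree
zero and a non-zero section $s$, which then vanishes nowhere. On each
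$C_\sigma(\C)$ the section $s$ is a constant multiple of the flat one.
Hence $\|s\|_\sigma$ is constant.

\emph{The closed fibres.} Let $Z$ be the normalisation of a component of a
closed fibre of $\cC$, of characteristic $p\nmid n$, and let $F$ be its
absolute Frobenius. The Cartier isomorphism gives the conjugate filtration
\cite[2.3]{Ka}, which is an exact sequence of vector bundles on $Z$,
functorial in the abelian scheme:
$$
0\to F^*(H/\omega)\to H\to F^*\omega\to0 .
$$
If an endomorphism acts on a bundle as the scalar $\zeta^t$, its pull-back
by $F$ acts as $\zeta^{pt}$. Taking eigenspaces, we find
$$
\deg H_{pt}|_Z=\deg F^*(H_t/\omega_{\sigma_t})+\deg F^*(\omega_{\sigma_t})
=p\deg H_t|_Z .
$$
As $p$ has finite order in $G$, all these degrees vanish. So $\deg N|_Z=0$.

\emph{Conclusion.} The divisor $D$ of $s$ on $\cC$ is vertical, and
$D\cdot Z=0$ for each component $Z$ of each closed fibre $\cC_\fp$. It
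follows that $D=\sum_\fp r_\fp\cC_\fp$ with $r_\fp\in\Q$. Indeed, let
$D_\fp$ be the part of $D$ above $\fp$, and take the largest $r_\fp$ such
that $D'=D_\fp-r_\fp\cC_\fp$ is effective. The support of $D'$ omits a
component of $\cC_\fp$. If $D'\ne0$, then by connectedness some omitted
component $Z$ meets it. This gives $D\cdot Z=D'\cdot Z>0$, a contradiction.

Now extend $x\in C(K)$ to a section of $\cC$ and pull back $s$. We obtain
$$
2n\,[K:\Q]\,\delta(\cA_x)\equiv\sum_\fp r_\fp\log\#(\cO_K/\fp)
-\sum_\sigma\log\|s\|_\sigma ,
$$
and the right side does not depend on $x$.
\end{proof}

Fix a set $T\subset G$ of representatives of $G/\{\pm1\}$.

\begin{prop}\label{four}
If four sign functions satisfy $\eps_1+\eps_2=\eps_3+\eps_4$, then
$$\delta(\eps_1)+\delta(\eps_2)=\delta(\eps_3)+\delta(\eps_4).$$
\end{prop}
\begin{proof}
If $\eps_1+\eps_2=0$, both sides vanish. Otherwise, as $\eps_1+\eps_2$ is
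odd, there is a $t_0\in G$ with $\eps_1(t_0)=\eps_2(t_0)=-1$.

For each $t$, the pair $(\eps_3(t),\eps_4(t))$ is a permutation of
$(\eps_1(t),\eps_2(t))$. So $\eps_4=\eps_1\eps_2\eps_3$, and the even
functions $\eps_1\eps_3$ and $\eps_2\eps_3$ are never both negative. Let
$k^+$ be the maximal real subfield of $k$. Since $\cO_{k^+}[1/n]$ is dense
in $k^+\otimes\R$, we can choose $u\in\cO_{k^+}[1/n]$ and
$\xi\in(\zeta-\zeta^{-1})k^+$ such that, for all $t$,
$$
\sgn\sigma_t(1-u)=\eps_1\eps_3(t),\qquad
\sgn\sigma_t(u)=\eps_2\eps_3(t),\qquad
\sgn{\rm Im}\,\sigma_t(\xi)=\eps_3(t).
$$
After multiplying $\xi$ by a positive integer, we have $\xi,\xi u\in\cO$.
Let $m$ be a power of $n$ with $mu\in\cO$. On $\cO^2$, consider the
skew-hermitian form
$$
q(x,y)=\xi\bigl((1-u)x_1\bar y_1+u\,x_2\bar y_2\bigr)
$$
and the vectors
$$
v_1=(1,0),\quad v_2=(0,1),\quad v_3=(1,1),\quad v_4=m(u,u-1).
$$
Then $q(v_1,v_2)=q(v_3,v_4)=0$ and $\det(v_3,v_4)=-m$. The values
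$q(v_j,v_j)$ are $\xi(1-u)$, $\xi u$, $\xi$ and $m^2\xi u(1-u)$, so
\begin{equation}\label{signs}
\sgn{\rm Im}\,\sigma_t(q(v_j,v_j))=\eps_j(t)\qquad(j=1,\dots,4).
\end{equation}

We now form the usual analytic family attached to $q$ (see \cite{Sh2}).
Through the $\sigma_t$, write $\cO^2\otimes\R=\bigoplus_{t\in T}W_t$ with
$W_t=\C^2$. The plane $W_t$ carries the hermitian form $q_t$ extending
$-i\sigma_t\circ q$. Let $\mathcal D$ be the set of families of orthogonal
decompositions $W_t=W_t^+\oplus W_t^-$ ($t\in T$) into a positive definite
and a negative definite subspace. Each definite $q_t$ contributes a point
to $\mathcal D$, and each indefinite one the disc of its negative lines.
So $\mathcal D$ is connected.

A point of $\mathcal D$ defines a complex structure $I$ on
$\cO^2\otimes\R$, equal to $\pm i$ on $W_t^\pm$. The alternating form
$\psi={\rm Tr}_{k|\Q}\,q=-2\sum_{t\in T}{\rm Im}\,q_t$ is integral on
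$\cO^2$ and invariant under $I$ and $\zeta$. Moreover $\psi(x,Ix)>0$ for
$x\neq0$. So the torus $(\cO^2\otimes\R)/\cO^2$ is a polarised abelian
variety with an action of $\cO$. For $t\in T$, the multiplicity of
$\sigma_{\pm t}$ in its tangent space is $\dim W_t^\pm$. By (\ref{signs}),
$\sigma_{t_0}$ does not occur. Fixing a $\Z$-basis of $\cO^2$ gives a level
structure, and the family defines a continuous map $\mathcal D\to M(\C)$
for a scheme $M$ as above. Its image lies in one connected component.

The orthogonal basis $(v_1,v_2)$ defines a point of $\mathcal D$: let
$W_t^\pm$ be spanned by the $v_j$, $j\in\{1,2\}$, with $\eps_j(t)=\pm1$.
The corresponding abelian variety is $A_1\times A_2$, where
$A_j=(k\otimes\R)v_j/\cO v_j$ has complex multiplication by $\cO$ and
signature $\eps_j$. In the same way, $(v_3,v_4)$ defines a point whose
abelian variety receives an $\cO$-linear isogeny of degree
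$m^{\varphi(n)}$ from $A_3\times A_4$. Both points lie in $M(\Qb)$, because
the $A_j$ are defined over $\Qb$, and homomorphisms and torsion points of
abelian varieties over $\Qb$ are defined over $\Qb$. Their degrees are
$\delta(\eps_1)+\delta(\eps_2)$ and $\delta(\eps_3)+\delta(\eps_4)$, and
Proposition \ref{const} applies.
\end{proof}

\begin{cor}\label{linear}
The function $\delta$ on sign functions extends to a $\Q$-linear map
$\delta:V\to\R/\cS$.
\end{cor}
\begin{proof}
Identify $V$ with $\Q^T$ and the sign functions with $\{\pm1\}^T$. By
Proposition \ref{four}, changing $\eps(t)$ from $-1$ to $1$ changes
$\delta(\eps)$ by an amount $2c_t$ which does not depend on the other
coordinates. So $\delta(\eps)-\sum_{t\in T}\eps(t)c_t$ is constant on
$\{\pm1\}^T$. It is also an odd function of $\eps$, hence zero.
\end{proof}

\section{The degree of the eigenspaces of the Fermat curve}

Write $\{x\}$ for the fractional part of $x$. For $0<a<n$, define
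$\beta_a\in V$ and $\lambda(a)\in\R$ by
$$
\beta_a(t)=1-2\Bigl\{\frac{ta}n\Bigr\},\qquad
\lambda(a)=\log\frac{\Gamma(a/n)}{\Gamma(1-a/n)} .
$$
We shall use the complex beta integral. It is classical, and we include a
proof.

\begin{lemma}\label{beta}
If $x_1,x_2,x_3>0$ have sum $1$ and $d\mu$ is the Lebesgue measure, then
$$
\frac1\pi\int_\C|z|^{2x_1-2}|1-z|^{2x_2-2}\,d\mu
=\prod_{j=1}^3\frac{\Gamma(x_j)}{\Gamma(1-x_j)} .
$$
\end{lemma}
\begin{proof}
Apply the identity
$\Gamma(1-x)|z|^{2x-2}=\int_0^\infty r^{-x}e^{-r|z|^2}dr$ to both factors,
and carry out the Gaussian integral in $z$. All the integrands are
positive. The left side, multiplied by $\Gamma(1-x_1)\Gamma(1-x_2)$,
becomes
$$
\int_0^\infty\!\!\int_0^\infty r^{-x_1}s^{-x_2}e^{-rs/(r+s)}
\frac{dr\,ds}{r+s}.
$$
Put $r=wy$ and $s=w(1-y)$, and integrate over $w$. The result is
$$
\Gamma(x_3)\int_0^1y^{x_2-1}(1-y)^{x_1-1}dy
=\frac{\Gamma(x_1)\Gamma(x_2)\Gamma(x_3)}{\Gamma(1-x_3)} .\qedhere
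$$
\end{proof}

\begin{prop}\label{fermat}
For $0<a<n$, we have $\delta(\beta_a)\equiv-\lambda(a)$.
\end{prop}
\begin{proof}
Let $X$ be the smooth projective plane curve over $R=\cO[1/n]$ with affine
equation $x^n+y^n=1$, and let $J$ be its Jacobian. The group
$\mu_n\times\mu_n$ acts on $X$, so its group ring $B$ acts on $J$. The
Abel--Jacobi map identifies $H(J)$ with $H^1_{\rm dR}(X/R)$. This is
compatible with $B$, with the Hodge filtrations and with conjugation of
coefficients.

By adjunction, $\omega=H^0(X,\Omega^1_{X/R})$ has the $R$-basis
$$
\eta_{a,b}=x^{a-1}y^{b-n}dx\qquad(a,b>0,\ a+b<n).
$$
The group acts on $\eta_{a,b}$ by the character
$\rho_{a,b}(\theta,\theta')=\theta^a\theta'^b$. These characters are
distinct, and none is the conjugate of another or of itself. By Serre
duality, the cup product identifies $H/\omega$ with the dual of $\omega$.

Fix $a,b,c>0$ with $a+b+c=n$, and write $\rho=\rho_{a,b}$ and
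$\eta=\eta_{a,b}$. By the above, $H_\rho=R\eta$, and $H_{\bar\rho}$ has a
generator $\eta'$ such that $\eta\wedge\eta'$ has trace $1$. So $(J,\rho)$
is a pair of rank one. The sum $\{ta/n\}+\{tb/n\}+\{tc/n\}$ equals $1$ if
$\sigma_t\rho$ occurs in $\omega$, and $2$ otherwise. Hence
$$
\eps_{J,\rho}=\beta_a+\beta_b+\beta_c .
$$
At every embedding $\sigma$, the class $\bar\eta$ is a multiple of $\eta'$,
and (\ref{norm}) gives
$$
\|\eta\otimes\eta'^{-1}\|_\sigma
=\frac1{2\pi}\Bigl|\int_{X(\C)}\eta\wedge\bar\eta\Bigr|
=\frac1\pi\int_\C|z|^{2a/n-2}|1-z|^{2b/n-2}\,d\mu .
$$
Here we used that $X$ and $\eta$ are defined over $\Q$, that the function
$z=x^n$ has degree $n^2$, and that
$\eta=\frac1nz^{a/n-1}(1-z)^{b/n-1}dz$. By Lemma \ref{beta} and Corollary
\ref{linear},
$$
\delta(\beta_a)+\delta(\beta_b)+\delta(\beta_c)=\delta(J,\rho)
\equiv-\lambda(a)-\lambda(b)-\lambda(c).
$$
The elements $e(a)=\delta(\beta_a)+\lambda(a)$ of $\R/\cS$ thus satisfy
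$e(a)+e(b)+e(c)=0$. By their definition they also satisfy $e(n-a)=-e(a)$.
Taking $b=1$, we get $e(a+1)=e(a)+e(1)$ for $a\le n-2$, so $e(a)=a\,e(1)$.
Finally $n\,e(1)=e(n-1)+e(1)=0$, so all the $e(a)$ vanish.
\end{proof}

\section{Application to abelian varieties with C.M. by an abelian field}

Let $\zeta_H(s,x)=\sum_{j\geq0}(j+x)^{-s}$ be the Hurwitz zeta function. We
use the formulae of Hurwitz and Lerch \cite[13.21]{WW},
$$
\zeta_H(0,x)=\tfrac12-x,\qquad
\partial_s\zeta_H(0,x)=\log\Gamma(x)-\tfrac12\log2\pi .
$$
We also use that, for an odd character $\chi$, the number
$L(\chi,0)=-f_\chi^{-1}\sum_{r=1}^{f_\chi}r\chi(r)$ is not zero
\cite[Ch.~4]{Wa}. For $\eps\in V$, put
$$
\Lambda(\eps)=\sum_{\chi\ {\rm odd}}\langle\eps,\chi\rangle
\frac{L'(\bar\chi,0)}{L(\bar\chi,0)},\qquad\text{where}\quad
\langle\eps,\chi\rangle=\frac1{\#G}\sum_{t\in G}\eps(t)\bar\chi(t)
$$
and $\chi$ runs through the odd characters of $G$. The number
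$\Lambda(\eps)$ is real, since the terms for $\chi$ and $\bar\chi$ are
conjugate.

\begin{prop}\label{formula}
For every $\eps\in V$, we have $\delta(\eps)\equiv-\Lambda(\eps)$.
\end{prop}
\begin{proof}
By Proposition \ref{fermat}, it suffices to show that the $\beta_a$ span
$V$ and that $\Lambda(\beta_a)\equiv\lambda(a)$. Write $a/n=u/m$ in lowest
terms, and put
$$
Z(s,t)=\zeta_H(s,\{tu/m\})-\zeta_H(s,1-\{tu/m\}).
$$
Then $Z(0,t)=\beta_a(t)$ and $\partial_sZ(0,1)=\lambda(a)$. As a function
of $t\in G$, $Z$ is odd and depends only on $t$ modulo $m$. Its Fourier
expansion therefore involves only the odd $\chi$ with $f_\chi\mid m$. For
such a $\chi$,
$$
\sum_{r\in(\Z/m)^\times}\bar\chi(r)\zeta_H(s,\{r/m\})
=m^sL(\bar\chi,s)\prod_{p\mid m}(1-\bar\chi(p)p^{-s}).
$$
Hence
\begin{equation}\label{fourier}
Z(s,t)=\sum_{\chi\ {\rm odd},\ f_\chi\mid m}P_\chi(s)L(\bar\chi,s)\chi(t),
\qquad
P_\chi(s)=\frac{2\chi(u)}{\varphi(m)}\,m^s
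\prod_{p\mid m}(1-\bar\chi(p)p^{-s}).
\end{equation}
Given an odd $\chi$, take $a=n/f_\chi$. Then (\ref{fourier}) gives
$\langle\beta_a,\chi\rangle=2L(\bar\chi,0)/\varphi(f_\chi)\ne0$. The
complex span of the $\beta_a$ is stable under translation by $G$, so it
contains every odd character. Thus the $\beta_a$ span $V$.

For any $a$, differentiate (\ref{fourier}) at $s=0$ and put $t=1$. This
gives
$$
\lambda(a)=\Lambda(\beta_a)
+\sum_{\chi\ {\rm odd},\ f_\chi\mid m}P'_\chi(0)L(\bar\chi,0).
$$
We have $P'_\chi(0)=\sum_{p\mid m}c_p(\chi)\log p$, where $c_p(\chi)$ is
given by a polynomial in values of $\chi$ and $\bar\chi$ whose coefficients
are rational and independent of $\chi$. The group $\Gal(\Qb|\Q)$ permutes
the terms of $\sum_\chi c_p(\chi)L(\bar\chi,0)$, so this sum is rational.
Hence $\lambda(a)\equiv\Lambda(\beta_a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $n=f$. Then $E\subset k$, and $n\geq3$ because $E$ is not real. For
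$\tau\in\Phi$, the pair $(A,\tau)$ has rank one and signature
$\eps_\tau(t)=2\Phi(\sigma_t\tau)-1$. This function factors through
$\Gal(E|\Q)$. So, for an odd character $\chi$ of $G$, the coefficient
$\langle\eps_\tau,\chi\rangle$ vanishes unless $\chi$ factors through
$\Gal(E|\Q)$, and in that case it equals
$2\chi(\tau)\langle\Phi,\chi\rangle$. Moreover
$\sum_{\tau\in\Phi}\chi(\tau)=2d\,\overline{\langle\Phi,\chi\rangle}$.
Lemma \ref{height} and Proposition \ref{formula} now give
$$
2\hF(A)\equiv-\sum_{\tau\in\Phi}\Lambda(\eps_\tau)
=-4d\sum_{\chi\ {\rm odd}}|\langle\Phi,\chi\rangle|^2
\frac{L'(\bar\chi,0)}{L(\bar\chi,0)},
$$
where $\chi$ runs through the odd characters of $\Gal(E|\Q)$. Finally,
$|\langle\Phi,\chi\rangle|^2=\langle\Phi*\Phi^\vee,\chi\rangle$, and this
number is unchanged when $\chi$ is replaced by $\bar\chi$. Dividing by $2d$
gives the theorem.
\end{proof}

{\bf Remark.} The normalisations can be checked on the Fermat cubic $J$.
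For $n=3$, Lemma \ref{height} and the computation of section 4 give
$\hF(J)\equiv-\frac32\log(\Gamma(1/3)/\Gamma(2/3))$ modulo $\Q\log3$. For
the odd character modulo $3$ we have
$\langle\Phi*\Phi^\vee,\chi\rangle=\frac14$ and
$L'(\chi,0)/L(\chi,0)=3\log(\Gamma(1/3)/\Gamma(2/3))-\log3$. This agrees
with Theorem \ref{main} and with the formula of Chowla and Selberg.

\end{document}
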